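\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}

\makeatletter\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}\makeatother
\allowdisplaybreaks
\title{\bf Exponential sequences with almost optimal discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\blfootnote{{\bf MSC 2020:} Primary Classification: 11K38, Secondary Classification: 11K06, 11K45, 11J71}
\blfootnote{{\bf keywords:} discrepancy, complete uniform distribution, Korobov's problem, toral endomorphism}

\begin{abstract}
Korobov asked how fast the discrepancy of an exponential sequence modulo one can decay. For integer bases Levin answered this up to a logarithmic factor, but for the powers $x^n$ of a real number the known bounds were no better than $N^{-1/2}$. We prove that there is an $x>1$ such that, for every $s$, the $s$-tuples of consecutive powers of $x$ have discrepancy
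$$
\mathcal{O}\left( \frac{(\log N)^{s+2} \log\log N}{N} \right).
$$
Apart from the logarithmic factor this is optimal in every dimension. We obtain corresponding results for $\alpha\lambda^n$, where $\lambda$ has finite transcendence type, and for the orbits of all ergodic endomorphisms of the torus, including the non-hyperbolic ones. The parameter is chosen at random, one scale after another, with a bias that pushes the exponential sums back towards zero.
\end{abstract}

\section{Introduction and statement of results}

Let $(x_n)_{n\geq 1}$ be a sequence in $\R^s$. Its \emph{discrepancy} modulo one is
$$
D_N(x_n)=\sup_{\mathcal{B}} \left| \frac{\#\{n \leq N:~x_n \in \mathcal{B}+\Z^s\}}{N} - \operatorname{vol}(\mathcal{B})\right|,
$$
where $\mathcal{B}$ runs through the half-open axis-parallel boxes in $[0,1)^s$. For a real sequence $(u_n)_{n \geq 1}$ we write $D_N^{(s)}(u_n)$ for the discrepancy of the points $(u_n,\dots,u_{n+s-1})$. The sequence is \emph{completely uniformly distributed} (c.u.d.) if $D_N^{(s)}(u_n)\to 0$ for every $s$. This is one of the basic criteria for pseudorandomness in Knuth's book~\cite{knuth}. The speed of convergence is limited by Roth's theorem~\cite{roth}: every sequence in $\R^s$ satisfies
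\begin{equation}\label{roth}
D_N(x_n) \gg_s \frac{(\log N)^{s/2}}{N} \qquad \textrm{for infinitely many $N$.}
\end{equation}

The classical examples of c.u.d.\ sequences are exponential. Koksma~\cite{koksma} proved in 1935 that $(x^n)$ is uniformly distributed for almost all $x>1$, and Franklin~\cite{franklin} proved that it is c.u.d.\ for almost all $x>1$. Niederreiter and Tichy~\cite{nt}, solving a problem of Knuth, extended this to $(x^{a_n})$ for any distinct positive integers $a_n$. For increasing $(a_n)$ the typical size of the discrepancy was found by Aistleitner~\cite{aist}: for almost all $x>1$,
\begin{equation}\label{lil}
\limsup_{N\to\infty} \frac{\sqrt{N}\, D_N^{(1)}(x^{a_n})}{\sqrt{\log\log N}}=\frac{1}{\sqrt 2}.
\end{equation}

Korobov~\cite{korobov} asked for the \emph{smallest} possible order of the discrepancy of $(\alpha q^n)$, where $q\geq 2$ is an integer and $\alpha$ may be chosen freely. Levin~\cite{levin99} found an $\alpha$ with discrepancy $\mathcal{O}((\log N)^2/N)$. Such a sequence is never c.u.d. Levin also constructed c.u.d.\ sequences with $D_N^{(s)}=\mathcal{O}((\log N)^{s+\ve}/N)$ for all $s$~\cite{levincud}, but these are not exponential. For constructions of well-distributed sequences $(x^n)$, and of c.u.d.\ sequences $(\alpha\lambda^n)$ with a given transcendental $\lambda$, see~\cite{levin75,levin81} and~\cite{bugeaud}. As far as we know, no bound of smaller order than $N^{-1/2}$ has been published for either family. Thus even the correct power of $N$ in Korobov's problem was unknown for them.\\

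We show that it is $N^{-1}$, and that a single parameter attains it in all dimensions.

\begin{theorem}\label{th1}
Let $(a_n)_{n \geq 1}$ be a strictly increasing sequence of positive integers. There exists $x>1$ such that for every $s\geq 1$
$$
D_N^{(s)}(x^{a_n}) = \mathcal{O}\left(\frac{(\log N)^{s+2}\log\log N}{N}\right) \qquad \textrm{as} \qquad N\to\infty.
$$
The set of such $x$ has Hausdorff dimension one in every subinterval of $(1,\infty)$.
\end{theorem}

We say that $\lambda$ has \emph{transcendence type at most} $\tau \geq 1$ if there is a constant $c$ such that
\begin{equation}\label{type}
|R(\lambda)| \geq \exp\left(-c\,(1+\deg R+\log H(R))^{\tau}\right)
\end{equation}
for all nonzero $R\in\Z[X]$, where $H(R)$ is the largest modulus of a coefficient. Almost all real numbers have finite transcendence type, and so do $\mathrm{e}$ and $\pi$ (see~\cite{wald}).

\begin{theorem}\label{th2}
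Let $\lambda>1$ have transcendence type at most $\tau$. There exists $\alpha \in \R$ such that for every $s\geq 1$
$$
D_N^{(s)}(\alpha\lambda^n) = \mathcal{O}\left(\frac{(\log N)^{s+1+\tau^2}\log\log N}{N}\right) \qquad \textrm{as} \qquad N\to\infty.
$$
The set of such $\alpha$ has Hausdorff dimension one in every interval.
\end{theorem}

Transcendence alone would not be enough here.\footnote{Suppose that $|q\lambda-p|\leq \lambda^{-2N}$ with $N=2^q$ for infinitely many fractions $p/q$. For any $\alpha$ the numbers $q\alpha\lambda^{n+1}-p\alpha\lambda^n$, $n\leq N$, are then $o(1)$, and the Koksma--Hlawka inequality gives $D_N^{(2)}(\alpha\lambda^n)\gg (\log N)^{-2}$ for these $N$.}\\

Korobov's problem has also been studied for $(A^n\alpha)$, where $A$ is an integer $d\times d$ matrix and $\alpha\in\R^d$. Such a sequence can be uniformly distributed only if $A$ is \emph{ergodic}, that is, if no eigenvalue is zero or a root of unity. Bounds of the form $(\log N)^{\mathcal{O}(1)}/N$ were obtained by Levin~\cite{levin01} for diagonal matrices, and by Levin and Volinsky~\cite{lv} for hyperbolic matrices, which have no eigenvalue of modulus one. Our third result covers all ergodic matrices.

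\begin{theorem}\label{th3}
For every ergodic integer $d\times d$ matrix $A$ there exists $\alpha\in\R^d$ such that
$$
D_N(A^n\alpha)=\mathcal{O}\left(\frac{(\log N)^{d+2}}{N}\right) \qquad \textrm{as} \qquad N\to\infty.
$$
\end{theorem}

By~\eqref{roth}, the three theorems solve Korobov's problem for these families up to a power of $\log N$. We do not determine the optimal power of the logarithm, and the proofs are probabilistic rather than explicit. They rest on one lemma on exponential sums, which is stated in Section~\ref{sec2} and proved in Section~\ref{sec3}. The theorems are deduced in Sections~\ref{sec4} and~\ref{sec5}.

\section{Exponential sums}\label{sec2}

We write $e(u)=\exp(2\pi i u)$, $|h|$ for the maximum norm of a vector, and $\langle c,S\rangle=\sum_h c_hS_h$. For a finite family of points, $\Delta$ denotes its discrepancy multiplied by the number of points. This quantity is subadditive, and is at most the number of points.

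All constructions proceed in stages. Put $N_j=2^{2^j}$, and let $a\geq 0$ and $b>0$. To prove $ND_N(x_n)\ll (\log\log N)^a(\log N)^b$ it suffices to show that for all large $j$
\begin{equation}\label{stage}
\max_{N_{j-1}<N'\leq N_j} \Delta(x_n:~N_{j-1}\leq n<N') \ll j^a(\log N_j)^b .
\end{equation}
Indeed, the right-hand sides grow geometrically, and $\log N_j=2\log N_{j-1}$.\\

The Erd\H os--Tur\'an--Koksma inequality takes the modulus of each exponential sum, which loses too much for our purposes. We use the following substitute, in which several frequencies may be represented by the same sum.

\begin{lemma}\label{lemma1}
Let $s\geq1$ and $N\geq 2$, and let $\cH$ be a finite set. Suppose that to each $g\in\Z^s$ with $0<|g|\leq N$ we have assigned an element $h(g)\in\cH$ and a sign $\sigma(g)$. Then there are weights $v_h\geq 0$ with sum $1$, positive at every $h(g)$, and a set $\cC \subset \mathbb{C}^{\cH}$ of at most $4N^{2s}$ vectors with $|c_h|\leq v_h$, such that the following holds. If $x_1,\dots,x_k\in\R^s$ with $k\leq N$, $S\in\mathbb{C}^{\cH}$ and $R\geq 1$ satisfy
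$$
\left|\sum_{n=1}^k e(\sigma(g)\, g\cdot x_n)-S_{h(g)}\right|\leq R \qquad \textrm{for all $g$},
$$
then
$$
\Delta(x_1,\dots,x_k)\ll_s (\log N)^s\left(R+\max_{c\in\cC}|\langle c,S\rangle|\right).
$$
\end{lemma}

\begin{proof}
Put $r(g)=\prod_i\max(1,|g_i|)$ and
$$
W=\sum_{0<|g|\leq N}\frac1{r(g)}\ll_s(\log N)^s,\qquad v_h=\frac1W\sum_{h(g)=h}\frac1{r(g)}.
$$
At the cost of an error $\mathcal{O}_s(1)$ in $\Delta$ we may consider only the boxes $\mathcal{B}=J_1\times\dots\times J_s$ with vertices in $N^{-1}\Z^s$. There are at most $N^{2s}$ of them. Selberg's trigonometric polynomials $p_i^\pm$ have degree at most $N$ and mean $|J_i|\pm 1/(N+1)$, and satisfy $p_i^-\leq \mathbf{1}_{J_i}\leq p_i^+$ (see~\cite[Chapter~1]{mont}). Set $p_i=(p_i^++p_i^-)/2$ and $q_i=(p_i^+-p_i^-)/2$, so that $|\mathbf{1}_{J_i}-p_i|\leq q_i$. Then
$$
|\mathbf{1}_{\mathcal{B}}-p|\leq q,\qquad\textrm{where}\qquad p(y)=\prod_i p_i(y_i),\quad q(y)=\prod_i(1+q_i(y_i))-1 .
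$$
We have $\hat p(0)=\operatorname{vol}(\mathcal{B})$ and $0 \leq \hat q(0)\leq 2^s/N$. For $0<|l|\leq N$ we have $|\hat q_i(l)|\leq 1/(N+1)$ and $|\hat p_i(l)|\leq 2/|l|$. Hence $|\hat f(g)|\leq 2^s/r(g)$ for $f\in\{p,q\}$ and $g\neq0$. Let $\cC$ consist of the vectors
$$
c_h^+=\frac1{2^sW}\sum_{h(g)=h,~\sigma(g)=1}\hat f(g),\qquad c_h^-=\frac1{2^sW}\sum_{h(g)=h,~\sigma(g)=-1}\overline{\hat f(g)},
$$
for all these boxes and both choices of $f$. The lemma follows from
$$
\left|\sum_{n=1}^k f(x_n)-k\hat f(0)\right|\leq 2^sW\left(|\langle c^+,S\rangle|+|\langle c^-,S\rangle|+R\right). \qedhere
$$
\end{proof}

The next lemma is the heart of the paper. It concerns random points which are revealed in blocks of length $L$, and whose characters are nearly orthogonal given the past. It says that a change of measure by a factor of at most $2$ per block keeps many weighted exponential sums small at all times.

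\begin{lemma}\label{lemma2}
Let $m,L,T,N$ be positive integers with $N\geq \max(2,m,TL)$. Consider a probability space with measure $\mathbb{P}$, a filtration $\F_0\subset\dots\subset\F_{T+1}$, and random points $z_n\in\R^m$, $L\leq n<(T+1)L$. Let $\cH$ be a set of vectors $h\in\Z^m$ with $|h|\leq N$ such that $\cH\cap(-\cH)=\emptyset$. Assume the following.
\begin{itemize}
\item[(A)] If $n\leq tL$ and $t \leq T+1$, then $z_n$ is everywhere within $N^{-4}$ of an $\F_t$-measurable point.
\item[(B)] If $1\leq t\leq T$, $n\geq tL$, $n'\leq n$, $h\in\cH$, $g\in\cH\cup(-\cH)\cup\{0\}$ and $(n',g)\neq(n,-h)$, then
$$
\left|\E\left[e(h\cdot z_n+g\cdot z_{n'})\mid\F_{t-1}\right]\right|\leq N^{-2}.
$$
\end{itemize}
Let $w_h>0$, $h \in \cH$, be weights with sum $1$, and let $\cC$ be a set of at most $N^{4m}$ vectors with $|c_h|\leq w_h$.

Then there are $\F_t$-measurable functions $0\leq\rho_t\leq2$ with $\E[\rho_t\mid\F_{t-1}]=1$, $1\leq t\leq T$, and an event $G\in\F_{T+1}$ of probability at least $1-1/N$ under $dQ=\rho_1\cdots\rho_T\,d\mathbb{P}$, on which
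\begin{equation}\label{concl}
\left|\sum_{h\in\cH}c_h\sum_{L\leq n<k}e(h\cdot z_n)\right|\ll mL\log N\qquad\textrm{for all $c\in\cC$ and $k\leq(T+1)L$.}
\end{equation}
The implied constant is absolute.
\end{lemma}

The proof uses two ideas from online discrepancy theory. Dwivedi, Feldheim, Gurel-Gurevich and Ramdas~\cite{dfgr} bias the law of each new independent sample against the current Haar coefficients of the point set. Alweiss, Liu and Sawhney~\cite{als} use a bias that is linear in the current sum, which keeps the sum subgaussian in every direction. Here the points are strongly dependent, and we bias only one point in each block. The passage from rapidly oscillating functions to martingales is classical; see~\cite{ps}, and~\cite{aist} for the functions $x^{a_n}$.

\section{Proof of Lemma~\ref{lemma2}}\label{sec3}

All implied constants in this section are absolute. We use Freedman's inequality~\cite{freedman}: if real martingale differences $Y_i$ satisfy $|Y_i|\leq R$, and the sum of their conditional variances is at most $V$, then $|\sum Y_i|\geq a$ has probability at most $2\exp(-a^2/(2V+2Ra))$.\\

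By (A) we may replace $z_n$ by an $\F_{\lceil n/L\rceil}$-measurable point of the grid $N^{-4}\Z^m$ at distance at most $2N^{-4}$. Each $e(h\cdot z_n)$ changes by $\mathcal{O}(N^{-2})$. Thus (B) remains true with $\mathcal{O}(N^{-2})$ on the right, and the sum in~\eqref{concl} changes by $\mathcal{O}(1)$. For $1\leq t\leq T$ put
$$
U_{t,h}=e(h\cdot z_{tL}),\qquad X_{t,h}=\sum_{tL\leq n<(t+1)L}e(h\cdot z_n),\qquad S_{t,h}=S_{t-2,h}+X_{t,h},
$$
where $S_{-1}=S_0=0$. So the even and the odd blocks are summed separately. The vector $U_t$ is $\F_t$-measurable, $X_t$ and $S_t$ are $\F_{t+1}$-measurable, and $|S_{t,h}|\leq N$.

Add to $\cC$ the vectors $(w_he(-h\cdot y))_{h}$ with $y\in N^{-4}\Z^m$. The enlarged set has at most $2N^{4m}$ elements. With a large absolute constant $K \geq 2$ put
$$
B=KmL\log N \geq L,\qquad \gamma_h=\frac{w_h}{4B}.
$$
Let $G_t$ be the event that $|\langle c,S_t\rangle|\leq B$ for all $c\in\cC$, and let $G=G_1\cap\dots\cap G_T$. Define
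$$
f_t=-2\cdot\mathbf{1}_{G_{t-2}}\operatorname{Re}\sum_{h}\gamma_hS_{t-2,h}\overline{U_{t,h}},\qquad \rho_t=1+f_t-\E[f_t\mid\F_{t-1}],
$$
and put $f_{T+1}=0$, $\rho_{T+1}=1$. The vectors we added to $\cC$ ensure that $|f_t|\leq1/2$, so $\rho_t$ has the required properties. On $G$ the sum in~\eqref{concl} has modulus at most $2B+L$. It remains to estimate $Q(G)$.\\

The function $f_t$ is a linear combination of the $U_{t,g}$ and their conjugates. Its coefficients are $\F_{t-1}$-measurable, and their moduli sum to at most $N/L$. Therefore (B) gives
\begin{align*}
\E[f_t\mid\F_{t-1}]&=\mathcal{O}(1/(LN)), & \E[X_{t,h}\mid\F_{t-1}]&=\mathcal{O}(1/N),\\
\E[X_{t,h}f_{t+1}\mid\F_t]&=\mathcal{O}(1/N), & \E[X_{t,h}f_t\mid\F_{t-1}]&=-\mathbf{1}_{G_{t-2}}\gamma_hS_{t-2,h}+\mathcal{O}(1/N).
\end{align*}
For the third estimate we apply (B) with $t+1$ in place of $t$ and $n=(t+1)L$, conjugating if necessary. In the fourth, the only product not covered by (B) is $U_{t,h}\overline{U_{t,h}}=1$. Together these estimates yield
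\begin{equation}\label{drift}
\E_Q[X_{t,h}\mid\F_{t-1}]=\E[X_{t,h}\rho_t\rho_{t+1}\mid\F_{t-1}]=-\mathbf{1}_{G_{t-2}}\gamma_hS_{t-2,h}+\mathcal{O}(1/N).
\end{equation}
Next let $b$ be a non-random vector with $|b_h|\leq w_h$. Using $\rho_t\rho_{t+1}\leq4$, expanding the square and applying (B), we obtain
\begin{equation}\label{var}
\E_Q\left[|\langle b,X_t\rangle|^2\mid\F_{t-1}\right]\leq 4L\sum_h|b_h|^2+\mathcal{O}(L^2/N^2).
\end{equation}

Put $\xi_t=X_t-\E_Q[X_t\mid\F_{t-1}]$. By~\eqref{drift}, on $G_{t-2}$ we have
$$
S_{t,h}=(1-\gamma_h)S_{t-2,h}+\xi_{t,h}+\mathcal{O}(1/N).
$$
If $G_u$ holds for all $u<t$, we can iterate this and find, for $c \in \cC$,
\begin{equation}\label{iter}
\langle c,S_t\rangle=Z_{t,c}+\mathcal{O}(1),\qquad\textrm{where}\qquad Z_{t,c}=\sum_{\substack{1\leq u\leq t\\ u\equiv t \bmod 2}}~\sum_h c_h(1-\gamma_h)^{(t-u)/2}\xi_{u,h}.
\end{equation}
Fix $t$ and $c$. The inner sums in $Z_{t,c}$ are martingale differences under $Q$, because $\xi_u$ is $\F_{u+1}$-measurable and has mean zero given $\F_{u-1}$. They are bounded by $2L$. By~\eqref{var}, their conditional variances sum to at most
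$$
4L\sum_h\frac{w_h^2}{\gamma_h}+\mathcal{O}(TL^2/N^2)=16LB+\mathcal{O}(1).
$$
Freedman's inequality, applied to the real and imaginary parts, gives an absolute $c_0>0$ with
$$
Q(|Z_{t,c}|>B/2)\leq4\exp(-c_0B/L)=4N^{-c_0Km}.
$$
Take $K$ so large that the error term in~\eqref{iter} is at most $B/2$. If $G$ fails, and $t$ is the first index for which $G_t$ fails, then $|Z_{t,c}|>B/2$ for some $c\in\cC$. Hence $1-Q(G)\leq 8N^{4m+1-c_0Km}$, which is at most $1/N$ for large $K$. This proves Lemma~\ref{lemma2}.

\section{Proof of Theorems~\ref{th1} and~\ref{th2}}\label{sec4}

Fix a compact interval $J$ of positive length. For Theorem~\ref{th1} let $J\subset(1,\infty)$, $u_n(y)=y^{a_n}$ and $\theta=\min J$. For Theorem~\ref{th2} let $u_n(y)=y\lambda^n$ and $\theta=\lambda$. In both cases
\begin{equation}\label{growth}
u_1'\geq1\qquad\textrm{and}\qquad u_{n+1}'\geq\theta u_n'\qquad\textrm{on $J$.}
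\end{equation}
Constants may depend on $J$ and $\lambda$.

\paragraph{Parameters and partitions.} In stage $j$ we put $M=N_{j-1}$, $N=N_j$, $m=\lfloor j^{1/4}\rfloor$, and
$$
\delta=N^{-30m^2}\quad\textrm{for Theorem~\ref{th1}},\qquad \delta=\exp\left(-C(\log N)^{\tau^2}\right)\quad\textrm{for Theorem~\ref{th2}},
$$
where $C$ is a large constant. Let $L$ be the least multiple of $4$ with
\begin{equation}\label{defL}
\theta^{L/4}\geq N^3/\delta,
\end{equation}
and let $T$ be the largest integer with $M+(T+2)L\leq N$. We begin at a stage so late that from then on $T\geq1$, $4m\leq L$, $6m\leq N$ and $|u_M(J)|\geq1$. The \emph{levels} of stage $j$ are the integers
$$
\ell_t=M+m+tL+L/2,\qquad 0\leq t\leq T+1 .
$$
They are at most $N$. The levels of all stages form an increasing sequence whose gaps tend to infinity.

Starting from $J$, we define nested partitions into intervals, called \emph{cells}, one partition for each level $\ell$. We obtain the cells of level $\ell$ by cutting each cell of the preceding level into intervals $I$ with $1\leq|u_\ell(I)|\leq2$. This is possible by~\eqref{growth}. A cell $I$ of level $\ell$ satisfies
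\begin{equation}\label{cells}
|I|\ll\theta^{-\ell},\qquad |u_n(I)|\leq2\theta^{n-\ell}\quad(n\leq\ell),\qquad \min_I u_\ell'\geq\frac1{3|I|}.
\end{equation}
The first two bounds follow from~\eqref{growth}. The third holds since $u_\ell'$ varies on $I$ by a factor of at most $3$: it is constant in Theorem~\ref{th2}, and in Theorem~\ref{th1} the factor is at most $\max_Iu_\ell/\min_Iu_\ell$.

\paragraph{Regular points.} In stage $j$ put
$$
z_n=(u_{M+n+1},\dots,u_{M+n+m}),\qquad \cH=\{h\in\Z^m:~|h|\leq N,~h_m>0\}.
$$
Call $P=h\cdot z_n+g\cdot z_{n'}$ a \emph{phase} if it occurs in condition (B). There are at most $N^2(2N+1)^{2m}\leq N^{6m}$ phases. Each is an integer combination of at most $2m$ of the $u_i$. The combination is nontrivial, and the largest index $p$ with a nonzero coefficient satisfies $p>M+n$. This follows from $h_m\neq0$ if $n'<n$, and from $h+g\neq0$ if $n'=n$. We call $y\in J$ \emph{regular} for stage $j$ if
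\begin{equation}\label{reg}
|P'(y)|\geq\delta\,u_p'(y)\qquad\textrm{for every phase $P$.}
\end{equation}

\begin{lemma}\label{lemma3}
In the setting of Theorem~\ref{th1}, the points which are not regular are covered by $4mN^{6m}$ intervals of length $\mathcal{O}(mN^{-15m})$. In the setting of Theorem~\ref{th2}, all points are regular if $C$ is large enough.
\end{lemma}

\begin{proof}
The first part is an elementary estimate of Tur\'an's type. For a phase $P$ we have
$$
F(y):=\frac{P'(y)}{u_p'(y)}=b+\sum_{i=1}^q\beta_iy^{-d_i},
$$
where $b$ is a nonzero integer, $q<2m$, the $\beta_i$ are real, and the $d_i$ are positive integers. If $q=0$, then $|F|\geq1>\delta$. Otherwise, by Descartes' rule of signs, each of the equations $F=\pm\delta$ has at most $q$ positive solutions. So $\{y\in J:|F(y)|<\delta\}$ has at most $2q+1\leq4m$ components. Let $y_0<y_1$ lie in one component, and write $y_1=\kappa^qy_0$. Let $\mathcal{T}$ be the operator $\mathcal{T}F(y)=F(\kappa y)$. The operator $\prod_{i}(\mathcal{T}-\kappa^{-d_i})$ annihilates each $y^{-d_i}$. Applying it to $F$ and evaluating at $y_0$ gives
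$$
(1-\kappa^{-1})^q\leq|b|\prod_{i=1}^q(1-\kappa^{-d_i})\leq2^q\delta .
$$
Thus $y_1-y_0=y_1(1-\kappa^{-q})\ll m\delta^{1/(2m)}=mN^{-15m}$.

For the second part let $C_1$ be a large constant. If $n-n'\leq C_1(\log N)^\tau$, then $P'/u_p'=\lambda^{-\deg R}R(\lambda)$ for a nonzero $R\in\Z[X]$ with $\deg R\ll(\log N)^\tau$ and $H(R)\leq2N$. So~\eqref{reg} follows from~\eqref{type}. If $n-n'>C_1(\log N)^\tau$, then by~\eqref{type} the contribution of $h\cdot z_n$ to $P'/u_p'$ has modulus at least $\exp(-C_2(\log N)^\tau)$, with $C_2$ independent of $C_1$. The contribution of $g\cdot z_{n'}$ is at most $mN\lambda^{n'-n}$, which is less than half of this for large $C_1$. Again~\eqref{reg} follows.
\end{proof}

\paragraph{One stage.} Let $I_0$ be a cell of level $\ell_0$ all of whose points are regular. We equip $I_0$ with normalized Lebesgue measure, and let $\F_t$ be generated by the cells of level $\ell_t$. If $n\leq tL$, then by~\eqref{cells} and~\eqref{defL} each coordinate of $z_n$ varies by at most $2\theta^{-L/2}\leq N^{-4}$ on such a cell. This is condition (A).

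To check (B), let $I\subset I_0$ be a cell of level $\ell_{t-1}$, and let $P$ be a phase with $n\geq tL$. Then $p-\ell_{t-1}>L/2-m\geq L/4$. By~\eqref{growth}--\eqref{reg},
$$
|P'|\geq\frac{\delta\,\theta^{L/4}}{3|I|}\geq\frac{N^3}{3|I|}\qquad\textrm{on $I$.}
$$
We can cut $I$ into at most $2m$ intervals on which $P'$ is monotonic: in Theorem~\ref{th1} apply Descartes' rule to $P''$, and in Theorem~\ref{th2} the derivative is constant. On an interval where $P'$ is monotonic and $|P'|\geq\Lambda$, van der Corput's lemma~\cite[Chapter~1, Lemma~2.1]{kn} gives $|\int e(P)|\leq1/\Lambda$. Hence the mean of $e(P)$ over $I$ has modulus at most $6mN^{-3}\leq N^{-2}$, as required.

Now let $s\leq m$ and $x_n=(u_n,\dots,u_{n+s-1})$. Given $g\in\Z^s$ with $0<|g|\leq N$, delete its trailing zeros and add leading zeros until it has length $m$. The result is $\sigma(g)h(g)$ for a unique sign $\sigma(g)$ and a unique $h(g)\in\cH$. We have $\sigma(g)\,g\cdot x_{M+n}=h(g)\cdot z_{n-i}$, where $1\leq i\leq m$ depends only on $g$. Consequently
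$$
\left|\sum_{L\leq n<k}e(\sigma(g)\,g\cdot x_{M+n})-\sum_{L\leq n<k}e(h(g)\cdot z_n)\right|\leq2m .
$$
Let $v^{(s)}$ and $\cC^{(s)}$ be given by Lemma~\ref{lemma1}. We apply Lemma~\ref{lemma2} with
$$
w=\frac1m\sum_{s\leq m}v^{(s)},\qquad \cC=\bigcup_{s\leq m}\frac1m\,\cC^{(s)} .
$$
Here $w_h\geq v_h^{(m)}/m>0$ and $\#\cC\leq4mN^{2m}\leq N^{4m}$. The resulting event $G$ is a union of cells of level $\ell_{T+1}$. At most $3L$ indices in $[M,N)$ lie outside $[M+L,M+(T+1)L)$. So by~\eqref{concl} and Lemma~\ref{lemma1}, at every point of the closure of $G$,
\begin{equation}\label{onestage}
\max_{M<N'\leq N}\Delta(x_n:~M\leq n<N')\ll_s m^2L(\log N)^{s+1}\qquad\textrm{for all $s\leq m$.}
\end{equation}

\paragraph{All stages.} We choose a random decreasing sequence of cells, one from each level. Suppose that the cell $I_0$ chosen at the first level of a stage consists of regular points. Then for $1\leq t\leq T$ we pass from a cell $I$ of level $\ell_{t-1}$ to a cell $I'\subset I$ of level $\ell_t$ with probability $\rho_t|I'|/|I|$, where $\rho_t$ is evaluated on $I'$. All other steps are made with probability $|I'|/|I|$. The closures of the chosen cells shrink to a point $x$. Let $\mu$ be its law.

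A given cell $I$ of the $i$-th partition is chosen with probability at most $2^i|I|/|J|$. For a short interval $E$, consider the first level $\ell$ with $\theta^{-\ell}\leq|E|$. Since the gaps between levels tend to infinity, its number is $i=o(\log(1/|E|))$. By~\eqref{cells}, the cells of this level whose closures meet $E$ have total length $\mathcal{O}(|E|)$. Therefore
\begin{equation}\label{frost}
\mu(E)\ll_\ve|E|^{1-\ve}\qquad\textrm{for every $\ve \in (0,1)$.}
\end{equation}

Suppose that the first cell of stage $j$ contains a point which is not regular. This can happen only for Theorem~\ref{th1}. The cell has length $\mathcal{O}(\theta^{-\sqrt N})=\mathcal{O}(N^{-15m})$. So by Lemma~\ref{lemma3} the point $x$ lies in one of $4mN^{6m}$ fixed intervals of length $\mathcal{O}(mN^{-15m})$. By~\eqref{frost} with $\ve=1/2$ this has probability $\mathcal{O}(m^{3/2}N^{-3m/2})=\mathcal{O}(1/N)$. If instead the first cell is regular, then~\eqref{onestage} holds at $x$ with conditional probability at least $1-1/N$.

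By the Borel--Cantelli lemma, for $\mu$-almost all $x$ the bound~\eqref{onestage} holds in all but finitely many stages. Each fixed $s$ is eventually at most $m$. Moreover, $m^2L\ll j\log N$ for Theorem~\ref{th1}, and $m^2L\ll j(\log N)^{\tau^2}$ for Theorem~\ref{th2}. In view of~\eqref{stage}, the asserted discrepancy bounds hold for $\mu$-almost all parameters. By~\eqref{frost} and the mass distribution principle, every set of full $\mu$-measure has Hausdorff dimension one. This proves Theorems~\ref{th1} and~\ref{th2}.

\section{Proof of Theorem~\ref{th3}}\label{sec5}

In this section frequencies are row vectors, and constants may depend on $A$. Let $V\subset\R^d$ be the $A$-invariant subspace belonging to the eigenvalues of modulus greater than one. Choose $\theta>1$ smaller than all these moduli, and give $V$ the Euclidean norm defined by $\|v\|^2=\sum_{i\geq0}\theta^{2i}\|A^{-i}v\|_2^2$. Then $\|A^{-1}v\|\leq\theta^{-1}\|v\|$. Hence the seminorm
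$$
\nu(h)=\sup\{|hv|:~v\in V,~\|v\|\leq1\},\qquad h\in\R^d,
$$
satisfies
\begin{equation}\label{nu}
\nu(hA)\geq\theta\nu(h)\qquad\textrm{and}\qquad\nu(h)\ll|h| .
\end{equation}
The following Liouville-type estimate is a version of a lemma of Katznelson~\cite{katz}.

\begin{lemma}\label{lemma4}
For all nonzero $h\in\Z^d$ we have $\nu(h)\gg|h|^{1-d}$.
\end{lemma}

\begin{proof}
For each eigenvalue $\lambda$ with $|\lambda|>1$ fix a basis of $\ker(A-\lambda)^d$ whose entries are algebraic integers in $\mathbb{Q}(\lambda)$. Since $A$ is ergodic, Kronecker's theorem shows that every eigenvalue is conjugate to such a $\lambda$. So the Galois conjugates of the basis vectors span $\mathbb{C}^d$, and $hv\neq0$ for some basis vector $v$. The algebraic integer $hv$ has at most $d$ conjugates, each of modulus $\mathcal{O}(|h|)$, and their product is a nonzero integer. Thus $|hv|\gg|h|^{1-d}$. The real and imaginary parts of $v$ lie in $V$, so $|hv|\ll\nu(h)$.
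\end{proof}

\paragraph{Frequencies.} In stage $j$ put $M=N_{j-1}$ and $N=N_j$. Call two vectors $g,h\in\Z^d$ with $0<|g|,|h|\leq N$ equivalent if $g=\pm hA^i$ for some $i\in\Z$. By~\eqref{nu} and Lemma~\ref{lemma4}, this forces $|i|\ll\log N$. Let $\cH$ contain one vector from each class, so that $\cH\cap(-\cH)=\emptyset$. For each $g$ write $\sigma(g)g=h(g)A^i$ with $h(g)\in\cH$. For every $\alpha$ and every finite interval $I$ of positive integers,
\begin{equation}\label{shift}
\sum_{n\in I}e(\sigma(g)\,gA^n\alpha)=\sum_{n\in I}e(h(g)A^n\alpha)+\mathcal{O}(\log N).
\end{equation}

Let $h\in\cH$, $g\in\cH\cup(-\cH)\cup\{0\}$ and $i\geq0$, with $(i,g)\neq(0,-h)$. We claim that
\begin{equation}\label{sep}
\nu(hA^i+g)\geq N^{-C_1}
\end{equation}
for a constant $C_1$. First, $hA^i+g\neq0$. Otherwise $g$ would be equivalent to $h$, so $g=\pm h$; then~\eqref{nu} and $\nu(h)>0$ would give $i=0$ and $g=-h$. If $i$ exceeds a suitable constant multiple of $\log N$, then $\nu(hA^i+g)\geq\theta^i\nu(h)-\nu(g)\geq1$. For smaller $i$ we have $|hA^i+g|\leq N^{\mathcal{O}(1)}$, and~\eqref{sep} follows from Lemma~\ref{lemma4}.

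\paragraph{The construction.} Put $L=4\lceil C\log N\rceil$ with a large constant $C$, and let $T$ be the largest integer with $M+(T+2)L\leq N$. We start from the zero vector at a sufficiently late stage. Given the vector $\alpha_{j-1}$ produced by the preceding stage, consider
$$
\alpha_j=\alpha_{j-1}+\sum_{t=1}^TA^{-(M+tL-L/2)}y_t,\qquad z_n=A^{M+n}\alpha_j .
$$
Here the $y_t$ are independent and uniformly distributed in the cube spanned by an orthonormal basis of $V$. Let $\F_t$ be generated by $y_1,\dots,y_t$, and let $\F_{T+1}=\F_T$. If $n\leq tL$, then the $y_u$ with $u>t$ contribute $\mathcal{O}(\theta^{-L/2})$ to $z_n$. This gives (A) for large $C$.

In the situation of (B), the quantity $hz_n+gz_{n'}$ is the sum of $\eta y_t$ and a function of the other $y_u$, where
$$
\eta=(hA^a+gA^b)A^{L/4},\qquad a=n-tL+L/4\geq L/4,\qquad b=n'-tL+L/4\leq a .
$$
If $b\geq0$, then $\nu(hA^a+gA^b)\geq\nu(hA^{a-b}+g)\geq N^{-C_1}$ by~\eqref{nu} and~\eqref{sep}. If $b<0$, then $\nu(hA^a+gA^b)\geq\theta^{L/4}\nu(h)-\nu(g)\geq1$ for large $C$. In both cases $\nu(\eta)\geq\theta^{L/4}N^{-C_1}$. Integrating along the edge of the cube on which $\eta$ is largest, we get $|\E\, e(\eta y_t)|\ll1/\nu(\eta)$. By independence, this gives (B) for large $C$.

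Apply Lemma~\ref{lemma2} with $m=d$ and with the weights and vectors from Lemma~\ref{lemma1}. Fix $y_1,\dots,y_T$ for which~\eqref{concl} holds. This determines $\alpha_j$.

The vectors $\alpha_j$ converge to a limit $\alpha$. The difference $\alpha-\alpha_j$ is a sum of terms $A^{-\ell}y$ with distinct $\ell\geq N$ and bounded $y\in V$. Hence $|A^{M+n}(\alpha-\alpha_j)|\ll\theta^{-L}\leq N^{-4}$ for $n<(T+1)L$, and~\eqref{concl} remains true with $\alpha$ in place of $\alpha_j$. Using~\eqref{shift} and Lemma~\ref{lemma1}, and counting the at most $3L$ remaining indices trivially, we obtain
$$
\max_{M<N'\leq N}\Delta(A^n\alpha:~M\leq n<N')\ll L(\log N)^{d+1}\ll(\log N)^{d+2}.
$$
This is~\eqref{stage} with $a=0$ and $b=d+2$, and Theorem~\ref{th3} follows.

\end{document}
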